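\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Finf}{(\mathcal F_\infty)}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\large\bfseries The Lifespan Dichotomy for Semilinear Heat Equations with the Logarithmic Laplacian: General Data, Optimal Hypotheses, and the Threshold Amplitude\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study when the nonnegative solution of $\partial_tu+(-\Delta)^{\ln}u=f(u)$, $u(0)=\mu u_0$, exists up to the terminal time $T$ of the linear flow. H.~Chen, R.~Chen, Hauer and Wang obtained an Osgood-type dichotomy for three classes of power tails, under a condition $\Finf$ on $f$. We remove the tail assumptions. For every admissible $u_0$ we give a necessary and sufficient condition for small solutions to reach $T$, together with two-sided estimates of the lost lifespan. Among nonlinearities with a finite Osgood integral, this criterion is valid for all data exactly when $\Finf$ holds. It is valid for all convex $f$ exactly when the growth of the linear flow is doubling, which is the case for the three classes above.

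For general nondecreasing $f$ the dichotomy is false: every solution may blow up before $T$ even though $\int^\infty ds/f(s)=\infty$. Finally, for convex $f$ the lifespan is continuous in $\mu$, so the threshold solution itself reaches $T$.
\end{abstract}

\tableofcontents

\section{Introduction and Main Results}

This paper concerns the problem
\begin{equation}\label{eq:P}
\partial_tu+(-\Delta)^{\ln}u=f(u)\quad\text{for }t>0,\ x\in\R^N,
\qquad u(0,\cdot)=\mu u_0,
\end{equation}
where $\mu>0$ and $(-\Delta)^{\ln}$ is the logarithmic Laplacian of \cite{CW}. Throughout, we make the two standing assumptions of \cite{CCHW}:
\begin{itemize}
\item[$(\mathcal U)$] $u_0$ is measurable, nonzero, and $0\le u_0\le C(1+|x|)^{-\alpha}$ for some $\alpha>0$;
\item[$(\mathcal F)$] $f:[0,\infty)\to[0,\infty)$ is nondecreasing and locally Lipschitz, and $f(0)=0$.
\end{itemize}
The linear flow \cite{CV} is the Riesz potential with multiplier $|\xi|^{-2t}$,
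\[
S(t)\phi(x)=\mathcal P_0(t)\int_{\R^N}|x-y|^{2t-N}\phi(y)\,dy,\qquad
\mathcal P_0(t)=\frac{\Gamma(N/2-t)}{\pi^{N/2}4^t\,\Gamma(t)},\qquad 0<t<\frac N2 .
\]
Put $H(t)=S(t)u_0$. The \emph{linear lifespan} $T$ is the supremum of those $\tau\le N/2$ for which $H$ is bounded on $(0,\tau)\times\R^N$. A mild solution on $(0,\tau)$, $\tau\le T$, is a nonnegative solution of
\begin{equation}\label{eq:mild}
u(t)=\mu H(t)+\int_0^tS(t-s)f(u(s))\,ds
\end{equation}
such that $u/H$ is bounded on $(0,\tau')\times\R^N$ for each $\tau'<\tau$. There is a unique maximal mild solution $u_\mu$, and its lifespan $T_\mu\in(0,T]$ is nonincreasing in $\mu$. (In \cite{CCHW}, $T$ and $T_\mu$ are called $T_{\mu,0}$ and $T_{\mu,f}$.) With $\sup\emptyset=0$, set
\[
\mu^*=\sup\{\mu>0:T_\mu=T\}\in[0,\infty],\qquad
\Phi(\rho)=\int_\rho^\infty\frac{ds}{f(s)}\in(0,\infty].
\]
We write $(\mathcal O)$ for the Osgood condition that $\Phi(\rho)<\infty$ for large $\rho$.

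H.~Chen, R.~Chen, Hauer and Wang \cite{CCHW} considered three regimes: fast decay, where $(\mathcal U)$ holds with $\alpha>N$; slow decay, where $u_0\asymp|x|^{-\alpha}$ at infinity with $\alpha<N$; and critical decay, where $u_0\asymp|x|^{-N}$ at infinity. Let $\kappa=1$ in the first two regimes and $\kappa=2$ in the third. By their Theorems 1.3 and 1.4, $\mu^*=0$ unless
\begin{equation}\label{eq:tail}
\liminf_{\rho\to\infty}\rho^{1/\kappa}\Phi(\rho)>0,
\end{equation}
and $0<\mu^*<\infty$ if \eqref{eq:tail} holds together with $(\mathcal O)$ and
\[
\limsup_{\rho\to\infty}\frac{f(\rho)}\rho\,\Phi(\rho)<\infty. \tag{$\mathcal F_\infty$}
\]
This leaves three questions. What happens for other data? Is $\Finf$ needed? Does the solution with $\mu=\mu^*$ reach $T$?

We first treat general data. They enter our criterion through the function
\[
h(a)=\sup_{0<t\le T-a}\|H(t)\|_\infty\quad(0<a\le T/2),\qquad h(a)=h(T/2)\quad(a>T/2).
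\]
The criterion is
\[
\liminf_{a\downarrow0}\frac{\Phi(\nu h(a))}{a}>0\quad\text{for some }\nu>0, \tag{$\mathcal C$}
\]
and we measure its failure by
\[
d(\mu)=\sup\{a\in(0,T/2]:\Phi(\mu h(a))<a\}.
\]
In the three regimes $h(a)\asymp a^{-\kappa}$ near $0$, by \cite[Lemmas 4.1 and 5.1]{CCHW} and \eqref{eq:Hlow} below. There $(\mathcal C)$ is the same as \eqref{eq:tail}.

\begin{theorem}[General data]\label{thm:data}
Assume $(\mathcal O)$, so that $\mu^*<\infty$.
\begin{enumerate}
\item[(a)] If $\Finf$ holds, then for every $u_0$,
\begin{equation}\label{eq:iff}
\mu^*>0\quad\Longleftrightarrow\quad(\mathcal C).
\end{equation}
Moreover, there are $c,C>0$ such that, for all small $\mu$,
\begin{equation}\label{eq:two}
c\,d(c\mu)\le T-T_\mu\le C\,d(C\mu).
\end{equation}
\item[(b)] If $\Finf$ fails, there is a datum $u_0$ for which $(\mathcal C)$ holds and $\mu^*=0$.
\end{enumerate}
\end{theorem}

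The supersolutions in \cite{CCHW} are explicit radial profiles. We replace them by small powers of a weight built from $H$ at one fixed time. These powers obey the same convolution estimates as powers of $(1+|x|)^{-1}$, although $u_0$ need have no symmetry and no pointwise lower bound.

We next ask when $\Finf$ can be omitted. Consider the conditions
\begin{gather*}
\sup_{0<\sigma\le s}\frac{f(\sigma)}\sigma\le C\Bigl(1+\frac{f(s)}s\Bigr)\quad\text{for all }s>0, \tag{$\mathcal M$}\\
h(a/2)\le Ch(a)\quad\text{for all }a>0. \tag{$\mathcal D$}
\end{gather*}
Condition $(\mathcal M)$ holds if $f$ is convex on some half-line $[s_0,\infty)$, or if $f(s)/s$ is eventually nondecreasing. Condition $(\mathcal D)$ holds in the three regimes.

\begin{theorem}[Convex nonlinearities]\label{thm:convex}\leavevmode
\begin{enumerate}
\item[(a)] If $(\mathcal M)$ holds, then for every $u_0$ we have $\mu^*=\infty$ if and only if $(\mathcal O)$ fails.
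\item[(b)] If $(\mathcal M)$ and $(\mathcal D)$ hold, then so do \eqref{eq:iff} and \eqref{eq:two}.
\item[(c)] If $(\mathcal D)$ fails, there is a convex $f$ for which $(\mathcal C)$ holds and $\mu^*=0$.
\end{enumerate}
\end{theorem}

One might expect that, at least in the three regimes, \eqref{eq:tail} implies $\mu^*>0$ for every $f$ satisfying $(\mathcal F)$. This is false.

\begin{theorem}[Failure of the dichotomy]\label{thm:false}\leavevmode
\begin{enumerate}
\item[(a)] For every $u_0$ with $h$ unbounded, there is a smooth $f$ such that $\Phi\equiv\infty$ and $T_\mu<T$ for all $\mu>0$.
\item[(b)] Let $u_0$ belong to one of the three regimes, and let $\omega(s)\to\infty$ as $s\to\infty$. There is an $f$ satisfying $(\mathcal O)$, \eqref{eq:tail} and $f(s)\le\omega(s)s^{1+1/\kappa}$ for large $s$, such that $T_\mu<T$ for all $\mu>0$.
\end{enumerate}
\end{theorem}

Both parts are sharp. If $h$ is bounded, then $\mu e^{Lt}H$ is a supersolution for suitable $L$ and small $\mu$, so $\mu^*>0$ for every $f$. If $\omega$ is bounded, comparison with a power nonlinearity gives $\mu^*>0$. In part (a), the tail of the kernel spreads a large source over a large ball, on which the linear flow grows very fast. This produces blow-up although all solutions of $z'=f(z)$ are global.

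The last result concerns the threshold itself. In \cite[Corollary 1.1]{CCHW}, the identity $T_{\mu^*}=T$ is derived from an assumed uniform bound on the solutions with $\mu<\mu^*$.

\begin{theorem}[The threshold amplitude]\label{thm:cont}
Let $f$ be convex on some half-line. For every $u_0$, the map $\mu\mapsto T_\mu$ is continuous on $(0,\infty)$. In particular, $T_{\mu^*}=T$ whenever $0<\mu^*<\infty$.
\end{theorem}

Theorems \ref{thm:convex} and \ref{thm:cont} give the following classification, in which $\Finf$ plays no role.

\begin{corollary}
Let $u_0$ belong to one of the three regimes, and let $f$ be convex on some half-line.
\begin{enumerate}
\item[(i)] If $(\mathcal O)$ fails, then $T_\mu=T$ for all $\mu$.
\item[(ii)] If $(\mathcal O)$ and \eqref{eq:tail} hold, then $0<\mu^*<\infty$, and $T_\mu=T$ exactly when $\mu\le\mu^*$.
\item[(iii)] If \eqref{eq:tail} fails, then $T_\mu<T$ for all $\mu$.
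\end{enumerate}
\end{corollary}

\begin{remark}
(1) For $f(s)=s^p$, $p>1$, and any $u_0$, we have $\mu^*>0$ if and only if $(T-t)\|H(t)\|_\infty^{p-1}$ is bounded. If $h(a)\asymp a^{-\kappa}$ for some $\kappa>0$ and $p>1+1/\kappa$, then
\[
T-T_\mu\asymp\mu^{\frac{p-1}{\kappa(p-1)-1}}\qquad\text{as }\mu\downarrow0 .
\]

(2) Integrable data have $\kappa=1$. If $u_0\asymp(1+|x|)^{-\alpha}\log^\beta(e+|x|)$ with $\beta>-1$, then $\kappa=1+\beta$ for $\alpha<N$ and $\kappa=2+\beta$ for $\alpha=N$. Thus every number in $(1,\infty)$ occurs as a dividing power. If $\beta=-1$ and $\alpha<N$, then $h(a)\asymp\log(1/a)$, and $f(s)=se^{s^q}$, $q>0$, has $\mu^*>0$ exactly when $q\le1$.

(3) Case (ii) of the corollary contains nonlinearities that are not $O(s^{1+1/\kappa})$. For $\kappa=1$, let $\rho_1=1$, $\rho_{j+1}=e^j\rho_j$, $f=0$ on $[0,1]$, and $f'=j\rho_j$ on $(\rho_j,\rho_{j+1})$. Then $f(2\rho_j)\ge j\rho_j^2$, while $f(s)\le sf'(s)$ gives $\rho\,\Phi(\rho)\ge1/e$ for $\rho\ge1$.
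\end{remark}

We do not obtain a necessary and sufficient condition for pairs $(f,u_0)$ outside the scope of Theorems \ref{thm:data}(a) and \ref{thm:convex}. By Theorem \ref{thm:false}(a), no condition on $\Phi$ and $u_0$ alone can cover all pairs, since $f(s)=s$ also has $\Phi\equiv\infty$.

We close with related work. For classical and sub-Markovian semigroups, conditions for existence and blow-up in terms of the linear flow go back to Weissler \cite{W} and Meier \cite{M}; see \cite{LSZ,CFL} for recent abstract versions. The sufficient conditions there ask for integrability of $\|H(t)\|_\infty^{p-1}$, which misses the borderline $p=1+1/\kappa$ in our setting. A dichotomy for convex sources and the fractional Laplacian is proved in \cite{LS}, and lifespan estimates for slowly decaying data in \cite{LN}. For the heat equation, nonlinearities with $\Phi\equiv\infty$ can prevent existence when the data are unbounded \cite{LRS}. Continuity of the blow-up time for Sobolev-subcritical problems is studied in \cite{BC,Q}.

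Our proofs use monotone iteration below supersolutions \cite{RS}, the running maximum of $f(s)/s$ \cite{LRSV}, the local Osgood comparison of \cite{CCHW}, and Kaplan's test function method \cite{K}. Lemma \ref{lem:weight} draws on Hedberg's estimates for Riesz potentials \cite{H} and on the fact that such potentials are $A_1$ weights.

Section 2 collects comparison results and lower bounds. Section 3 proves the positive parts of Theorems \ref{thm:data} and \ref{thm:convex}. Section 4 contains the counterexamples, and Section 5 proves Theorem \ref{thm:cont}.

\section{Preliminaries and Basic Properties}

Unless stated otherwise, the constants $c,C>0$ may depend on $N,f,u_0$, but not on $\mu$. We write $H(t,x)=\mathcal P_0(t)I(t,x)$. For $0<t<N/2$,
\begin{equation}\label{eq:P0}
\mathcal P_0(t)\asymp\frac t{N-2t},\qquad
I(t,x)\ge\int_{\R^N}\frac{u_0(y)\,dy}{(1+|y|)^{N}}>0\quad\text{if }|x|\le1 .
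\end{equation}
We also set
\[
g(s)=1+\sup_{0<\sigma\le s}\frac{f(\sigma)}\sigma,\qquad
\Psi(\rho)=\int_\rho^\infty\frac{ds}{s\,g(s)} .
\]
The function $g$ is continuous, nondecreasing and bounded near $0$, and $f(s)\le sg(s)$. Both $\Phi$ and $\Psi$ tend to $\infty$ at $0$. Unless identically infinite, each has a continuous decreasing inverse defined on $(0,\infty)$.

\subsection{Comparison and Osgood integrals}

We use the following results from \cite[Theorems 1.2 and 1.5, Lemmas 2.1 and 3.2]{CCHW}. The functions $H$ and $u_\mu$ are continuous, and $u_\mu$ is nondecreasing in $\mu$. If $T_\mu<T$, then $u_\mu$ is unbounded on $(0,T_\mu)\times\R^N$. Under $(\mathcal O)$, $T_\mu\to0$ as $\mu\to\infty$.

By the semigroup property, for $0<t_1<t<T_\mu$,
\begin{equation}\label{eq:restart}
u_\mu(t)=S(t-t_1)u_\mu(t_1)+\int_{t_1}^tS(t-s)f(u_\mu(s))\,ds .
\end{equation}
A supersolution of \eqref{eq:mild} or \eqref{eq:restart} is a nonnegative function satisfying that equation with $\ge$ in place of $=$.

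\begin{lemma}\label{lem:comp}
\textup{(i)} If \eqref{eq:mild} has a bounded supersolution on $(0,\tau)$, $\tau\le T$, then $T_\mu\ge\tau$.

\textup{(ii)} The Picard iterates of \eqref{eq:restart}, started from $0$, increase to $u_\mu$. Hence $u_\mu$ lies below every supersolution of \eqref{eq:restart}.
\end{lemma}

\begin{proof}
(i) The Picard iterates of \eqref{eq:mild} increase and stay below the supersolution, hence below a constant $B$. By induction they are at most $\mu e^{g(B)t}H(t)$. Their limit is therefore a mild solution.

(ii) The iterates $u^{(n)}$ increase and stay below $u_\mu$. On a compact subinterval of $[t_1,T_\mu)$, let $L$ be a Lipschitz constant of $f$ on an interval $[0,B]$ containing the range of $u_\mu$. Induction gives $u_\mu-u^{(n)}\le C_\mu L^n(t-t_1)^nH(t)/n!$.
\end{proof}

\begin{lemma}\label{lem:osg}
\textup{(i)} Under $(\mathcal O)$, condition $\Finf$ holds if and only if, for some $\Lambda>1$, $\Phi(\Lambda\rho)\le\Phi(\rho)/2$ for large $\rho$. Equivalently, $\Phi^{-1}(a/2)\le\Lambda\Phi^{-1}(a)$ for small $a$.

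\textup{(ii)} If $(\mathcal O)$ and one of $\Finf$, $(\mathcal M)$ hold, then $\Psi$ is finite and $\Psi(\rho)\ge c\,\Phi(2\rho)$ for large $\rho$.

\textup{(iii)} If $(\mathcal M)$ holds and $(\mathcal O)$ fails, then $\Psi\equiv\infty$.
\end{lemma}

\begin{proof}
Condition $\Finf$ says that $-\rho\Phi'/\Phi\ge c$ for large $\rho$, which gives one direction of (i). Conversely, the doubling inequality gives $\Phi(\rho)/2\le\int_\rho^{\Lambda\rho}ds/f\le\Lambda\rho/f(\rho)$.

Always $\Psi\le\Phi$. Under $\Finf$ we have $g\le C/\Phi$ for large arguments, because $\Phi$ decreases to $0$. Hence $\Psi(\rho)\ge\log2/g(2\rho)\ge c\,\Phi(2\rho)$. Under $(\mathcal M)$, either $g$ is bounded and $\Phi\equiv\Psi\equiv\infty$, or $g(s)\to\infty$ and $sg(s)\asymp f(s)$ for large $s$. This proves (ii) and (iii).
\end{proof}

\subsection{Lower bounds}

There is $k=k(N)\in(0,1)$, fixed from now on, such that for $0<\tau<N/2$ and $R\ge1$,
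\begin{equation}\label{eq:ball}
S(\tau)\one_{B_R}\ge kR^{2\tau}
\quad\text{and}\quad
S(\tau)\one_{B_1}\ge k\tau R^{-N}\qquad\text{on }B_R .
\end{equation}
Indeed, $\mathcal P_0(\tau)\ge c\tau$, and each point of $B_R$ is the vertex of a cone in $B_R$ of height $R/2$ and fixed aperture. This gives the first bound. The second follows from $|x-y|\le2R$ for $x\in B_R$, $y\in B_1$.

Suppose that $u_\mu(t)\ge\rho$ on a unit ball. By \eqref{eq:restart} and \eqref{eq:ball}, the infimum $z(s)$ of $u_\mu(s)$ over this ball satisfies $z(s)\ge k\rho+k\int_t^sf(z)$ for $t<s<T_\mu$. Integration yields the estimate of \cite[Lemma 3.3]{CCHW}:
\begin{equation}\label{eq:trigger}
k(T_\mu-t)\le\Phi(k\rho).
\end{equation}

\begin{lemma}\label{lem:nec}
For each $t\in[T/2,T)$ there is a unit ball on which $H(t)\ge c\|H(t)\|_\infty$. Consequently,
\begin{equation}\label{eq:loss}
k(T_\mu-T+a)\le\Phi(c\mu h(a))\qquad(0<a\le T/2).
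\end{equation}
In particular, if $\mu^*>0$, there is $\nu>0$ such that
\begin{equation}\label{eq:nec}
\Phi(\nu h(a))\ge ka\qquad(0<a\le T/2).
\end{equation}
\end{lemma}

\begin{proof}
If $|x-x'|\le1\le|x-y|$, then $|x'-y|\le2|x-y|$. Splitting the integral at $|x-y|=1$ gives $I(t,x)\le C_1+2^NI(t,x')$ for $t\ge T/2$. If $\|I(t)\|_\infty\ge4C_1$, take a unit ball centered at a point where $I(t,x)\ge\|I(t)\|_\infty/2$. Otherwise take $B_1(0)$ and use \eqref{eq:P0}.

Inequality \eqref{eq:loss} is trivial if $T_\mu\le T-a$. Otherwise choose $t\in[T/2,T-a]$ with $\|H(t)\|_\infty\ge ch(a)$. This is possible because $h(T/2)\le C\|H(T/2)\|_\infty$. Now apply \eqref{eq:trigger}, using $u_\mu\ge\mu H$.
\end{proof}

\section{Lifespan Estimates for General Data}

\subsection{A weight adapted to the datum}

\begin{lemma}\label{lem:weight}
Let $0<t_0<T$ and $0<\theta<1$. There are a continuous function $\psi:\R^N\to(0,1]$ and constants $\gamma_0,C>0$, $\eps\in(0,1)$ such that
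\begin{align}
S(\tau)\psi^\gamma&\le C\frac{\gamma}{\gamma-\tau}\,\psi^{\gamma-\tau}&&(0<\tau<\gamma\le\gamma_0),\label{eq:w1}\\
H(T-a)&\le Ch(\eps a)\,\psi^{\theta a}&&(0<a\le T-t_0).\label{eq:w2}
\end{align}
\end{lemma}

\begin{proof}
Set $\eps=1-\sqrt\theta$ and $\gamma_0=\sqrt\theta\,(T-t_0)$, and define
\[
\psi(x)^{\gamma_0}=I(t_0,x)/\|I(t_0)\|_\infty .
\]
Let $\mathcal A_R\phi(x)$ be the mean of $\phi$ over $B_R(x)$. The mean of $|\cdot-y|^{2t_0-N}$ over $B_R(x)$ is at most
\[
C(R+|x-y|)^{2t_0-N}\le C\min\bigl\{|x-y|^{2t_0-N},\ R^{-2\gamma_0}|x-y|^{2(t_0+\gamma_0)-N}\bigr\}.
\]
Since $t_0+\gamma_0<T$, the function $I(t_0+\gamma_0,\cdot)$ is bounded. Integrating against $u_0$ gives $\mathcal A_R\psi^{\gamma_0}\le C\min\{\psi,R^{-2}\}^{\gamma_0}$. By Jensen's inequality,
\[
\mathcal A_R\psi^{\gamma}\le C\min\{\psi,R^{-2}\}^{\gamma}\qquad(0<\gamma\le\gamma_0),
\]
with $C$ independent of $\gamma$. The layer-cake formula and \eqref{eq:P0} now yield
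\[
S(\tau)\psi^\gamma=\mathcal P_0(\tau)(N-2\tau)|B_1|\int_0^\infty R^{2\tau-1}\mathcal A_R\psi^\gamma\,dR
\le C\tau\Bigl(\frac1{2\tau}+\frac1{2(\gamma-\tau)}\Bigr)\psi^{\gamma-\tau}.
\]
This is \eqref{eq:w1}.

For \eqref{eq:w2}, put $t=T-a$, $t'=T-\eps a$ and $\lambda=(t'-t)/(t'-t_0)\in(0,1]$. Then $t=\lambda t_0+(1-\lambda)t'$ and $\lambda\gamma_0\ge\theta a$. By H\"older's inequality and the bound $\|I(t')\|_\infty\ge c$,
\[
I(t,x)\le I(t_0,x)^\lambda I(t',x)^{1-\lambda}\le C\|I(t')\|_\infty\,\psi(x)^{\theta a}.
\]
Since $\mathcal P_0(t)\le C\mathcal P_0(t')$, we obtain \eqref{eq:w2}.
\end{proof}

\subsection{Construction of supersolutions}

\begin{proposition}\label{prop:super}
Assume that $\Psi$ is finite, and let $C_0,\kappa\ge1$. There are $\eta,C>0$, depending only on $N,f,u_0,C_0,\kappa$, with the following property. Let $m:(0,\infty)\to(0,\infty)$ be nonincreasing, with
\begin{equation}\label{eq:m1}
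m(a)\le C_0(b/a)^\kappa m(b)\qquad(0<a\le b).
\end{equation}
Suppose that, for some $a_*\ge0$,
\begin{equation}\label{eq:m2}
\mu h(a)\le\eta\,m(a)\quad\text{and}\quad m(a)\le\Psi^{-1}(\min\{a,1\})\qquad\text{for all }a>a_* .
\end{equation}
Then $T-T_\mu\le Ca_*$.
\end{proposition}

\begin{proof}
\textbf{Step 1. The barrier.}
Choose $\theta<1$ with $A:=\theta(1+\frac1{2\kappa})>1$, and apply Lemma \ref{lem:weight} with $t_0=T/2$. If $0<a<b\le\gamma_0/A$, then $Ab-(b-a)\ge\max\{Aa,(A-1)b\}$. Since $\psi\le1$, \eqref{eq:w1} gives
\begin{equation}\label{eq:prop}
S(b-a)\psi^{Ab}\le C_1\psi^{Aa}.
\end{equation}
Fix $K=\max\{1,4C_1,A/\gamma_0,2/T\}$ and $a_1=1/K$. We may assume $a_*<\eps a_1$, since otherwise the conclusion holds with $C=T/(\eps a_1)$. Let
\[
Z(a)=\Psi^{-1}(\min\{Ka,1\}).
\]
Then $Z'=-KZg(Z)$ on $(0,a_1)$, and $Z$ is constant on $[a_1,\infty)$. By \eqref{eq:m1} and \eqref{eq:m2},
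\begin{equation}\label{eq:mZ}
m(a)\le C_0K^\kappa m(Ka)\le C_0K^\kappa Z(a)\qquad(a>a_*).
\end{equation}
Put $L=g(1)$ and $F(s)=sg(s)\one_{\{s>1\}}$, so that $f(s)\le Ls+F(s)$. For $t=T-a$ with $a_*/\eps<a<T$, define
\[
U=\tfrac12(y+v),\qquad y(t)=2\mu e^{2Lt}H(t),\qquad v(t)=Z(a)\psi^{Aa}\one_{\{a<a_1\}} .
\]
Since $U\le\max\{y,v\}$,
\begin{equation}\label{eq:split}
f(U)\le Ly+F(y)+Z(a)g(Z(a))\psi^{Aa}\one_{\{a<a_1\}} .
\end{equation}

\smallskip
\noindent\textbf{Step 2. The source generated by the linear flow.}
We claim that, if $\eta$ is small enough,
\begin{equation}\label{eq:claim}
F(y)\le C\eta\,q(a)\psi^{Aa}\one_{\{a<a_1\}},\qquad
q(a):=\frac1a\sum_{i\ge1}i\,2^{-i/2}\bigl(Z(a)-Z(2^ia)\bigr).
\end{equation}
If $a\ge a_1$, then $y\le C\mu h(a_1)\le C\eta\Psi^{-1}(a_1)\le1$, so $F(y)=0$.

Let $a<a_1$. Fix $x$ and put $\sigma=\psi(x)^{\theta a}$. By \eqref{eq:w2}, \eqref{eq:m2} and \eqref{eq:m1},
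\[
y\le C\eta\,m(\eps a)\sigma\le C\eta\,m(a)\sigma .
\]
Choose $\beta=2^i$, $i\ge1$, with $\beta^{-\kappa}<\sigma\le2^\kappa\beta^{-\kappa}$. Then \eqref{eq:m1} and \eqref{eq:mZ} give $y\le C\eta Z(\beta a)$. For small $\eta$ this implies $y\le Z(\beta a)$, and also $y\le1$ if $\beta a\ge a_1$.

It remains to consider $\beta a<a_1$. Put $Q=Z(a)/Z(\beta a)$. By monotonicity of $g$,
\[
\log Q=K\int_a^{\beta a}g(Z(b))\,db\ge\frac{\beta a}2\,g(y).
\]
Also, by \eqref{eq:m1} and \eqref{eq:mZ},
\[
m(a)\le CZ(\beta a)\min\{Q,\beta^\kappa\}.
\]
We use the elementary inequality
\[
\min\{Q,B\}\log Q\le(1+\log B)(Q-1)\qquad(Q\ge1,\ B>1).
\]
For $Q\le B$ it follows from $Q\log Q\le(1+\log Q)(Q-1)$. For $Q\ge B$ it follows from the case $Q=B$, because $\log Q/(Q-1)$ decreases. Taking $B=\beta^\kappa$, we obtain
\[
F(y)\le yg(y)\le C\eta\,\sigma\,\frac{i}{\beta a}\bigl(Z(a)-Z(\beta a)\bigr).
\]
Since $\sigma\beta^{-1/2}\le\sigma^{1+1/(2\kappa)}=\psi(x)^{Aa}$, this proves \eqref{eq:claim}.

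\smallskip
\noindent\textbf{Step 3. Integration in time.}
For $a<a_1$ and $i\ge1$,
\[
\int_a^{a_1}\bigl(Z(b)-Z(2^ib)\bigr)\frac{db}b\le\int_a^{2^ia}Z(b)\frac{db}b\le iZ(a).
\]
Hence $\int_a^{a_1}q\le CZ(a)$. Also $\int_a^{a_1}Zg(Z)\le Z(a)/K$. Finally, the semigroup property gives
\[
\mu H(t)+\int_0^tS(t-s)Ly(s)\,ds=\tfrac12y(t).
\]
Combining these facts with \eqref{eq:prop}, \eqref{eq:split} and \eqref{eq:claim}, we get
\[
\mu H(t)+\int_0^tS(t-s)f(U(s))\,ds\le\tfrac12y(t)+C_1\Bigl(\frac1K+C\eta\Bigr)v(t)\le U(t)
\]
for small $\eta$. The function $U$ is bounded on $(0,\tau)\times\R^N$ for each $\tau<T-a_*/\eps$. Lemma \ref{lem:comp}(i) gives $T-T_\mu\le a_*/\eps$.
\end{proof}

\subsection{Proofs of the lifespan criteria}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:convex}(a)}]
Under $(\mathcal O)$ we know that $\mu^*<\infty$. If $(\mathcal O)$ fails, then $\Psi\equiv\infty$ by Lemma \ref{lem:osg}. Suppose that $T_\mu<T$ for some $\mu$. In this proof constants may depend on $\mu$.

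Apply Lemma \ref{lem:weight} with $t_0=T_\mu/2$ and $\theta=1/2$. Choose $\delta>0$ with $2\delta\le\min\{\gamma_0,(T-T_\mu)/2,T_\mu\}$. Put $t_1=T_\mu-\delta$ and $\gamma(t)=2\delta-(t-t_1)$. For $t_1\le s<t<T_\mu$, that lemma gives a constant $C_1$ with
\[
S(t-t_1)u_\mu(t_1)\le CH(t)\le C_1\psi^{\gamma(t)},\qquad
S(t-s)\psi^{\gamma(s)}\le C_1\psi^{\gamma(t)} .
\]
Since $\Psi\equiv\infty$, the solution of $z'=C_1zg(z)$, $z(t_1)=C_1$, is global. The function $z(t)\psi^{\gamma(t)}$ is then a bounded supersolution of \eqref{eq:restart} on $(t_1,T_\mu)$. By Lemma \ref{lem:comp}(ii), $u_\mu$ is bounded on $(0,T_\mu)\times\R^N$, a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Theorems \ref{thm:data}(a) and \ref{thm:convex}(b)}]
If $(\mathcal M)$ holds and $(\mathcal O)$ fails, then $d\equiv0$, $(\mathcal C)$ holds, and $T_\mu=T$ for all $\mu$. We may therefore assume $(\mathcal O)$. For $\lambda>0$ define
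\[
d_\lambda(\nu)=\sup\{a\in(0,T/2]:\Phi(\nu h(a))<\lambda a\},
\]
so that $d=d_1$. This quantity is nondecreasing in $\lambda$ and $\nu$. It tends to $0$ as $\nu\downarrow0$, because $\Phi(0+)=\infty$. Hence $(\mathcal C)$ holds if and only if $d_\lambda(\nu)=0$ for some $\lambda,\nu>0$.

\smallskip
\noindent\textbf{Step 1. Changing $\lambda$.}
For any $\lambda,\lambda'>0$ there is $C$ such that
\begin{equation}\label{eq:dl}
d_\lambda(\nu)\le d_{\lambda'}(C\nu)\qquad\text{for small }\nu .
\end{equation}
To see this, we may take $\lambda'<\lambda$. Let $\nu$ be small and $\Phi(\nu h(a))<\lambda a$. Then $a$ is small and $\nu h(a)$ is large. Under $\Finf$, Lemma \ref{lem:osg}(i) gives $\Phi(C\nu h(a))<\lambda'a$. Under $(\mathcal D)$, the number $a'=\lambda a/\lambda'\in(a,T/2]$ satisfies $h(a)\le Ch(a')$, so that $\Phi(C\nu h(a'))<\lambda'a'$. In both cases \eqref{eq:dl} follows.

\smallskip
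\noindent\textbf{Step 2. The lower bound.}
By \eqref{eq:loss}, $T-T_\mu\ge\frac12d_{k/2}(c\mu)$. With \eqref{eq:dl}, this proves the first inequality in \eqref{eq:two}.

\smallskip
\noindent\textbf{Step 3. The upper bound.}
Let $\lambda$ be the reciprocal of the constant in Lemma \ref{lem:osg}(ii), and put $M(a)=\Phi^{-1}(\lambda\min\{a,T/2\})$. That lemma gives $M(a)\le2\Psi^{-1}(a)$ for small $a$. Hence, for some $C_2$,
\[
M(a)\le C_2\Psi^{-1}(\min\{a,1\})\qquad\text{for all }a>0 .
\]
Let $\nu$ be so small that $a_*:=d_\lambda(\nu)<T/2$. Then $\nu h(a)\le M(a)$ for all $a>a_*$.

Take $m=M/C_2$ under $\Finf$, and $m=\nu h/C_2$ under $(\mathcal D)$. In both cases \eqref{eq:m1} holds with constants independent of $\nu$; in the first case we use Lemma \ref{lem:osg}(i). Moreover, \eqref{eq:m2} holds with $\mu=\eta\nu/C_2$. Proposition \ref{prop:super} gives $T-T_\mu\le Cd_\lambda(C\mu)$, and \eqref{eq:dl} completes the proof of \eqref{eq:two}.

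Finally, \eqref{eq:two} shows that $\mu^*>0$ if and only if $d(\nu)=0$ for some $\nu>0$. By \eqref{eq:dl}, this is equivalent to $(\mathcal C)$.
\end{proof}

\section{Optimality of the Hypotheses}

\subsection{The two doubling conditions}

In the next two proofs we arrange that $(\mathcal C)$ holds while \eqref{eq:nec} fails for every $\nu$.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:data}(b)}]
Fix any $T\in(0,N/2)$ and let $M(a)=\Phi^{-1}(\min\{a,1\})$. By Lemma \ref{lem:osg}(i), the continuous function $M(a/2)/M(a)$ is unbounded near $0$. It equals $1$ for $a\ge2$. For $j\ge1$, let $a_j$ be the largest point at which it equals $16^j$. Then $a_j\to0$, and
\[
M(a_j/2)=16^jM(a_j),\qquad M(2^ia_j)\ge16^{-ij}M(a_j)\quad(i\ge0).
\]
Define
\[
R_j=16^{jk/(4a_j)},\qquad e_j(a)=16^jM(a_j)R_j^{-2a}.
\]
We claim that $e_j(a)\le M(ka/8)$ for all $a>0$. Write $ka/8=\beta a_j$, so that $e_j(a)=16^{j(1-4\beta)}M(a_j)$. If $\beta\le1/2$, then $e_j(a)\le M(a_j/2)\le M(\beta a_j)$. If $2^{i-1}<\beta\le2^i$ with $i\ge0$, then $1-4\beta\le-i$, so $e_j(a)\le M(2^ia_j)\le M(\beta a_j)$. This proves the claim.

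Now let
\[
u_0=\sum_{j\ge1}2^{-j}e_j(T)\one_{B_{R_j}} .
\]
Since $e_j(T)=e_j(T/2)R_j^{-T}\le CR_j^{-T}$, condition $(\mathcal U)$ holds with $\alpha=T$. For $0<t\le T$ we have $S(t)\one_{B_R}\le CR^{2t}$. Therefore
\[
H(T-a)\le C\sum_j2^{-j}e_j(a)\le CM(ka/8).
\]
On the other hand, \eqref{eq:ball} gives, for large $j$,
\[
H(T-a_j/k,0)\ge k2^{-j}e_j(a_j/k)=k2^jM(a_j).
\]
Together these bounds show that the linear lifespan is $T$. The first gives $(\mathcal C)$. The second gives $\Phi(\nu h(a_j/k))<a_j$ for every $\nu>0$ and all large $j$. So \eqref{eq:nec} fails, and $\mu^*=0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:convex}(c)}]
Since $(\mathcal D)$ fails, $h$ is unbounded. For $0<a\le T/2$ put
\[
m(a)=\frac{\|I(T-a)\|_\infty}{N-2T+2a}\asymp\|H(T-a)\|_\infty .
\]
By H\"older's inequality, $\log m$ is convex. As $m$ is unbounded near $0$, there is an interval $(0,a_0]$ on which the right derivative $(\log m)'$ is negative. On this interval $m\asymp h$, and $m(0+)=\infty$.

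Define $g_0(m(a))=-(\log m)'(a)$ for $0<a\le a_0$, and extend $g_0$ as a constant to $[0,m(a_0)]$. Then $g_0$ is positive and nondecreasing, and
\[
\int_{m(a)}^\infty\frac{ds}{sg_0(s)}=a\qquad(0<a\le a_0).
\]
The convex function $f(s)=\frac5k\int_0^sg_0$ satisfies $(\mathcal F)$, and $\frac5{2k}sg_0(s/2)\le f(s)\le\frac5ksg_0(s)$. Consequently, for small $a$,
\[
\Phi(m(a))\ge\frac{ka}5,\qquad \Phi(2m(2a))\le\frac{4ka}5 .
\]
The first inequality gives $(\mathcal C)$. Since $h(a)/m(2a)$ is unbounded as $a\downarrow0$, the second shows that \eqref{eq:nec} fails for every $\nu$.
\end{proof}

\subsection{Nonlinearities with flat pieces}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:false}(a)}]
Put $\rho_1=1$ and $a_0=T$. Given $\rho_j$ and $a_{j-1}$, choose $a_j\in(0,a_{j-1}/2]$ with $\|H(T-a_j)\|_\infty\ge j\rho_j$, and set $\tau_j=a_j/7$. Then choose $\rho_{j+1}\ge4\rho_j$ so large that
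\begin{equation}\label{eq:Rj}
R_j:=\Bigl(\frac{k\tau_j^2\rho_{j+1}}{2\rho_j}\Bigr)^{1/N}\ge1
\qquad\text{and}\qquad k^2\tau_jR_j^{2\tau_j}\ge1 .
\end{equation}
Let $f$ be smooth and nondecreasing, zero near $0$, and equal to $\rho_{j+1}$ on $[\rho_j,\rho_{j+1}/2]$ for each $j$. Each of these intervals contributes at least $1/4$ to $\int ds/f$. Hence $\Phi\equiv\infty$.

Suppose that $T_\mu=T$ for some $\mu$, and write $u=u_\mu$. Assume that $u(t)\ge\rho_j/k$ on $B_1(x_0)$ at some time $t<T-3\tau_j$. By \eqref{eq:restart} and \eqref{eq:ball}, $u(s)\ge\rho_j$ on this ball for all $s\in(t,T)$. Thus $f(u)\ge\rho_{j+1}$ there. The second bound in \eqref{eq:ball} then gives, for $s\ge t+\tau_j$,
\[
u(s)\ge\rho_{j+1}\int_0^{\tau_j}k\sigma R_j^{-N}d\sigma=\rho_j\qquad\text{on }B_{R_j}(x_0).
\]
So $f(u)\ge\rho_{j+1}$ on $[t+\tau_j,t+2\tau_j]\times B_{R_j}(x_0)$. By the first bound in \eqref{eq:ball} and by \eqref{eq:Rj},
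\[
u(t+3\tau_j)\ge k\rho_{j+1}\int_{\tau_j}^{2\tau_j}R_j^{2\sigma}d\sigma\ge\frac{\rho_{j+1}}k\qquad\text{on }B_1(x_0).
\]
The assumption therefore holds again, with $j+1$ and $t+3\tau_j$ in place of $j$ and $t$.

For large $j$, Lemma \ref{lem:nec} gives $u(T-a_j)\ge c\mu j\rho_j\ge\rho_j/k$ on some unit ball. Since $\sum_{i\ge j}3\tau_i\le6a_j/7$, iteration shows that $u$ is unbounded on $(0,T-a_j/7)\times\R^N$. This contradicts $T_\mu=T$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:false}(b)}]
In each of the three regimes,
\begin{equation}\label{eq:Hlow}
H(T-a)\ge c_0a^{-\kappa}R^{-2a}\quad\text{on }B_R,\qquad R\ge1,\quad 0<a\le T/2 .
\end{equation}
For fast decay, use \eqref{eq:P0} and $|x-y|\le R(1+|y|)$. For slow and critical decay, integrate only over $|y|\ge R_0R$, with $R_0$ large and fixed. This gives the lower bound $c\,\mathcal P_0(T-a)\int_{R_0R}^\infty r^{-2a-1}dr$, and \eqref{eq:Hlow} follows from \eqref{eq:P0}.

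\smallskip
\noindent\textbf{Step 1. The nonlinearity.}
Let $p=1+1/\kappa$ and $Q_j=4^j$ for $j\ge1$. Choose $\rho_j\ge1$ with $\rho_{j+1}\ge4Q_j\rho_j$ and $\omega\ge2^pQ_j$ on $[\rho_j/2,\infty)$. Set
\[
f(s)=Q_j\rho_j^p\quad\text{on }[\rho_j,Q_j\rho_j/2],\qquad
f(s)=s^p\quad\text{outside }\bigcup_j(\rho_j/2,Q_j\rho_j),
\]
and interpolate linearly on the remaining intervals. Then $(\mathcal F)$ holds, and $f(s)\le\omega(s)s^p$ for large $s$. The interval $(\rho_j/2,Q_j\rho_j)$ contributes at most $C\rho_j^{-1/\kappa}$ to $\int ds/f$. Hence $(\mathcal O)$ holds and
\begin{equation}\label{eq:PhiQ}
\Phi(Q_j\rho_j)\le C(Q_j\rho_j)^{-1/\kappa}.
\end{equation}
If $\rho\in[\rho_j/4,Q_j\rho_j/4]$, integration over $[Q_j\rho_j/4,Q_j\rho_j/2]$ gives $\Phi(\rho)\ge\frac14\rho_j^{-1/\kappa}\ge c\rho^{-1/\kappa}$. For every other $\rho$ we have $f(s)\le Cs^p$ on $[\rho,2\rho]$, and again $\Phi(\rho)\ge c\rho^{-1/\kappa}$. Thus \eqref{eq:tail} holds.

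\smallskip
\noindent\textbf{Step 2. Blow-up.}
Suppose that $T_\mu=T$. For large $j$ put $b=(c_0\mu/\rho_j)^{1/\kappa}\le T/2$. For $0<a\le b$ define $R(a)\ge1$ by $R(a)^{2a}=(b/a)^\kappa$. By \eqref{eq:Hlow}, $u_\mu(T-a)\ge\rho_j$ on $B_{R(a)}$. Hence, for $0<\delta<1$, \eqref{eq:mild} and \eqref{eq:ball} give on $B_1$
\[
u_\mu(T-\delta b)\ge kQ_j\rho_j^p\int_{\delta b}^bR(a)^{2(a-\delta b)}da
=k(c_0\mu)^{1/\kappa}Q_j\rho_j\int_\delta^1\sigma^{-\kappa(1-\delta/\sigma)}d\sigma .
\]
As $\delta\downarrow0$, the last integral increases to $\int_0^1\sigma^{-\kappa}d\sigma=\infty$. We can therefore fix $\delta$, depending on $\mu$ but not on $j$, so that $u_\mu(T-\delta b)\ge Q_j\rho_j/k$ on $B_1$. By \eqref{eq:trigger} and \eqref{eq:PhiQ},
\[
k\delta(c_0\mu/\rho_j)^{1/\kappa}\le C(Q_j\rho_j)^{-1/\kappa}.
\]
This is impossible for large $j$.
\end{proof}

\section{Continuity of the Lifespan and the Threshold Amplitude}

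We bound local averages of the solution by Kaplan's method, and pass to pointwise values by a H\"older estimate. Let $\varphi_\eps(x)=c_N\eps(\eps^2+|x|^2)^{-(N+1)/2}$ be the Poisson kernel, with integral $1$. For $\gamma\ge0$ write
\[
[\phi]_\gamma=\sup_{x\ne y}\frac{|\phi(x)-\phi(y)|}{|x-y|^\gamma}.
\]

\begin{lemma}\label{lem:kernel}
\textup{(i)} For $\eps>0$ and $0<\tau<N/2$, we have $S(\tau)\varphi_\eps\ge(\eps/N)^{2\tau}\varphi_\eps$.

\textup{(ii)} Let $\phi\ge0$ be bounded, with $S(\tau)\phi$ finite everywhere. If $\gamma\ge0$ and $\gamma+2\tau\le1/2$, then $[S(\tau)\phi]_{\gamma+2\tau}\le C_N[\phi]_\gamma$.
\end{lemma}

\begin{proof}
(i) Taking Fourier transforms shows that $S(\tau)\varphi_\eps=\Gamma(2\tau)^{-1}\int_0^\infty s^{2\tau-1}\varphi_{\eps+s}\,ds$. Since $\varphi_{\eps+s}\ge(1+s/\eps)^{-N}\varphi_\eps$, we obtain
\[
S(\tau)\varphi_\eps\ge\eps^{2\tau}\frac{\Gamma(N-2\tau)}{\Gamma(N)}\,\varphi_\eps .
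\]
By log-convexity of $\Gamma$, the quotient is at least $N^{-2\tau}$.

(ii) The function $D_z(y)=|z-y|^{2\tau-N}-|y|^{2\tau-N}$ is integrable and has integral zero. Thus
\[
S(\tau)\phi(x+z)-S(\tau)\phi(x)=\mathcal P_0(\tau)\int_{\R^N}D_z(y)\bigl(\phi(x+y)-\phi(x)\bigr)\,dy .
\]
Splitting at $|y|=2|z|$ gives $\int|D_z(y)||y|^\gamma dy\le C_N\tau^{-1}|z|^{\gamma+2\tau}$. Since $\mathcal P_0(\tau)\le C_N\tau$ for $\tau\le1/4$, the claim follows.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:cont}}]
By Theorem \ref{thm:convex}(a) we may assume $(\mathcal O)$. Fix $\mu$ and write $u=u_\mu$. Constants may now depend on $\mu$.

Let $\tau<T_\mu$, and let $L$ be a Lipschitz constant of $f$ on $[0,1+\sup_{t<\tau}\|u(t)\|_\infty]$. If $\nu-\mu>0$ is small, then $u+(\nu-\mu)e^{Lt}H$ is a bounded supersolution on $(0,\tau)$ for the amplitude $\nu$. Hence $T_\nu\ge\tau$. Together with monotonicity, this proves right continuity.

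Suppose that left continuity fails at $\mu$. Then there is $\delta>0$ with $T_\nu\ge T_\mu+\delta$ for all $\nu<\mu$. In particular $T_\mu<T$, so $u$ is unbounded on $(0,T_\mu)\times\R^N$. By monotone convergence and uniqueness, $u_\nu\uparrow u$ on this set as $\nu\uparrow\mu$.

Let $f$ be convex on $[s_0,\infty)$, and put $\hat f=(f-f(s_0))_+\le f$. This function is convex on $[0,\infty)$ and satisfies $(\mathcal O)$; in particular $\hat f(s)/s\to\infty$. We denote its right derivative by $\hat f'$. For $w>0$ set
\[
Y(w)=\max\{s\ge0:\hat f(s)\le ws\}.
\]
Then $Y$ is nondecreasing, $Y(w)\to\infty$ as $w\to\infty$, and $\hat f(Y(w))=wY(w)$.

\smallskip
\noindent\textbf{Step 1. A bound for averages.}
We claim that, for all sufficiently large $w$,
\begin{equation}\label{eq:avg}
\varphi_\eps*u(t)\le Y(w)\qquad\text{for }0<t<T_\mu,\quad\text{where }\eps=Ne^{-w/4}.
\end{equation}
Fix $x$, $t<T_\mu$ and $\nu<\mu$, and put $z(s)=(\varphi_\eps*u_\nu(s))(x)$. By \eqref{eq:restart}, Lemma \ref{lem:kernel}(i) and Jensen's inequality, for $t\le s<T_\nu$,
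\[
z(s)\ge y(s):=e^{-w(s-t)/2}z(t)+\int_t^se^{-w(s-r)/2}\hat f(z(r))\,dr .
\]
Thus $y'\ge\hat f(y)-wy/2$ and $y(t)=z(t)$. If $z(t)>Y(w)$, then $y$ increases and $y'\ge\hat f(y)/2$. Since $T_\nu-t\ge\delta$, this forces $\delta\le2\int_{Y(w)}^\infty ds/\hat f(s)$, which is false for large $w$. Hence $z(t)\le Y(w)$. Letting $\nu\uparrow\mu$ proves \eqref{eq:avg}.

\smallskip
\noindent\textbf{Step 2. A H\"older estimate.}
Put $t_1=\max\{T_\mu/2,T_\mu-1/4\}$ and $\ell(t)=\hat f'(\|u(t)\|_\infty)$. On $[0,\|u(t)\|_\infty]$, the Lipschitz constant of $f$ is at most $C+\ell(t)$. The Picard iterates $u^{(n)}\le u$ of \eqref{eq:restart} therefore satisfy, by Lemma \ref{lem:kernel}(ii),
\[
[u^{(n+1)}(t)]_{2(t-t_1)}\le C_N\|u(t_1)\|_\infty+C_N\int_{t_1}^t\bigl(C+\ell(s)\bigr)[u^{(n)}(s)]_{2(s-t_1)}\,ds .
\]
Induction and Lemma \ref{lem:comp}(ii) give
\[
[u(t)]_{2(t-t_1)}\le C\exp\Bigl(C_N\int_{t_1}^t\ell\Bigr)\qquad(t_1<t<T_\mu).
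\]
Let $\gamma=T_\mu-t_1$ and $t_2=t_1+\gamma/2$. For $t_2\le t<T_\mu$, the exponent $2(t-t_1)$ lies in $[\gamma,1/2]$. Hence
\begin{equation}\label{eq:osc}
\|u(t)-\varphi_\eps*u(t)\|_\infty\le C\eps^\gamma\exp\Bigl(C_N\int_{t_1}^t\ell\Bigr)\qquad(0<\eps\le1).
\end{equation}

\smallskip
\noindent\textbf{Step 3. Closing the estimate.}
Define $w(t)=w_0+\frac{8C_N}\gamma\int_{t_1}^t\ell$, with $w_0$ large. We use \eqref{eq:avg} and \eqref{eq:osc} with $\eps=Ne^{-w(t)/4}$. The right side of \eqref{eq:osc} is then at most $Ce^{-\gamma w(t)/8}\le e^{-cw(t)}$, where $c=\gamma/16$. Therefore
\begin{equation}\label{eq:sup}
\|u(t)\|_\infty\le Y(w(t))+e^{-cw(t)}\qquad(t_2\le t<T_\mu).
\end{equation}
It follows that $w'\le CG(w)$ almost everywhere on $[t_2,T_\mu)$, where $G(w)=\hat f'(Y(w)+e^{-cw})$.

By convexity, $\hat f'(s)\le\hat f(s')/(s'-s)$ for $s<s'$. Taking $s'=Y(2w)$ gives
\[
\frac1{G(w)}\ge\frac{Y(2w)-Y(w)-e^{-cw}}{2wY(2w)},
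\]
and this inequality is trivial when the numerator is not positive. Moreover,
\[
\int_{w_0}^\infty\Bigl(1-\frac{Y(w)}{Y(2w)}\Bigr)\frac{dw}w
=\int_{w_0}^{2w_0}\sum_{j\ge0}\Bigl(1-\frac{Y(2^jw)}{Y(2^{j+1}w)}\Bigr)\frac{dw}w=\infty .
\]
Indeed, the product of the quotients in the sum telescopes to $0$, so the sum diverges for every $w$. The term containing $e^{-cw}$ is integrable. Hence $\int^\infty dw/G(w)=\infty$, and $w$ stays bounded on $[t_2,T_\mu)$. By \eqref{eq:sup}, so does $\|u(t)\|_\infty$. This contradiction proves left continuity.
\end{proof}

\end{document}
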